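\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\rin}{r_{\mathrm{in}}}
\newcommand{\rout}{r_{\mathrm{out}}}
\newcommand{\rmb}{r_{\mathrm{mb}}}
\newcommand{\lmax}{\lambda_{\mathrm{max}}}
\newcommand{\lin}{\lambda_{\mathrm{in}}}

\begin{document}

\title{Kinetic gas disks surrounding Kerr black holes of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the collisionless gas disks with a polytropic, inclination-dependent distribution function from the Schwarzschild to the Kerr exterior, for all spins $0\le a\le M$. We determine the momentum domain of the bound orbits at each point and the exact inner and outer boundaries of the disk. For $a>0$ the particle density vanishes at an inner edge outside the horizon with the power $k+1$, where $k$ is the polytropic index, instead of the power $k+1/2$ valid for $a=0$. For $a<M$, disks of infinite extent have a finite particle number precisely when $k>3$. As $a\to M$ the density stays bounded, whereas the particle number grows like $\log[1/(1-a^2/M^2)]$, with an explicit coefficient and a bounded remainder.
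\end{abstract}

\section{Introduction}

Stationary solutions of the Vlasov equation on a black hole background provide simple models for dilute matter in a strong gravitational field. They have been used to describe accretion~\cite{RS17,MMS} and tori made of particles on bound orbits~\cite{GS22b}. Gabarrete and Sarbach~\cite{GS22} constructed disks around a Schwarzschild black hole whose distribution function (DF) is a polytrope in the energy multiplied by a function of the orbital inclination. Rotating versions and versions with an energy cutoff were studied in~\cite{GR,GMR}. In~\cite{GR} the inner and outer radii of these disks are derived, and the corresponding question for a rotating black hole is left open.

Less is known explicitly in the Kerr case. The relaxation of a bound gas is established in~\cite{RS23}, self-gravitating configurations close to Kerr are constructed in~\cite{Jabiri}, and disks with a single value of the energy or angular momentum are given in~\cite{DGKM}. For a DF filling the bound phase space, the difficulty lies in separating bound from plunging orbits. Ferrer, Medeiros da Rosa and Will~\cite{FRW} treated equatorial orbits and the axis separately. Elsewhere they used Monte Carlo integration, and they located the boundary of the gas numerically from the separatrix orbits. Hartman, Song and Strominger~\cite{HSS} computed the density of a Fermi sea filling the bound superradiant states and noted a logarithmic divergence in its particle number.

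In this article we treat the models of~\cite{GS22,GR} for every spin, including the extremal one. We reduce the observables to quadratures (Lemma~\ref{Lem:Domain}), determine the region occupied by the gas (Theorem~\ref{Thm:Boundary}) and derive the density law at its inner edge (Theorem~\ref{Thm:Edge}). We then obtain a near-horizon profile which is uniform in the spin (Theorem~\ref{Thm:Throat}), the sharp condition for a finite particle number, and the growth of this number near extremality (Theorem~\ref{Thm:Number}).

\section{The model}

We use geometrized units in which the black hole mass $M$ and the particle mass $m$ are one, and take $0\le a\le1$. In Boyer--Lindquist coordinates $(t,r,\vartheta,\varphi)$, with $0<\vartheta<\pi$, set
\[
y:=a\cos\vartheta,\qquad h:=a\sin\vartheta,\qquad \Sigma:=r^2+y^2,\qquad \Delta:=r^2-2r+a^2=\Sigma-2r+h^2 .
\]
The exterior is $r>r_+:=1+\kappa$, where $\kappa:=\sqrt{1-a^2}$. The metric has $\sqrt{-g}=\Sigma\sin\vartheta$ and the orthonormal tetrad
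\[
e_{\hat0}=\frac{(r^2+a^2)\partial_t+a\partial_\varphi}{\sqrt{\Delta\Sigma}},\quad
e_{\hat1}=\sqrt{\frac\Delta\Sigma}\,\partial_r,\quad
e_{\hat2}=\frac{\partial_\vartheta}{\sqrt\Sigma},\quad
e_{\hat3}=\frac{a\sin^2\vartheta\,\partial_t+\partial_\varphi}{\sqrt\Sigma\,\sin\vartheta}.
\]
We label the momenta at $(r,\vartheta)$ by the energy $\eps$ and polar variables $\lambda\ge0$, $\chi$ (compare~\cite{GS22,MMS}). Abbreviating $\sigma:=\sin\chi$,
\begin{equation}\label{Eq:p}
(p^{\hat\mu})=\frac1{\sqrt\Sigma}\left(\frac P{\sqrt\Delta},\ \pm\sqrt{\frac R\Delta},\ \lambda\cos\chi,\ \lambda\sin\chi\right),
\end{equation}
\[
P:=\eps\Sigma-h\lambda\sigma,\qquad W:=\sqrt{\Delta(\Sigma+\lambda^2)},\qquad R:=P^2-W^2 .
\]
Besides $\eps$, the geodesic flow conserves~\cite{Carter} the quantities $K=y^2+\lambda^2$ and
\begin{equation}\label{Eq:L}
L_z=(\lambda\sigma+h\eps)\sin\vartheta,\qquad
L^2=\lambda^2\cos^2\chi+(\lambda\sigma+h\eps)^2+y^2(1-\eps^2).
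\end{equation}
Here $L^2-L_z^2$ is the Carter constant, and the inclination is defined by $\cos i=L_z/L$.

From now on we vary the radius in these expressions while keeping $\vartheta$ fixed. Since $P=\eps(r^2+a^2)-aL_z$ and $W^2=\Delta(r^2+K)$, the function $R$ is then the radial potential of the geodesic. A future-directed geodesic only visits radii at which $P\ge W$, that is, at which $V\le\eps$, where
\[
V(r;\lambda,\sigma):=\frac{h\lambda\sigma+W}{\Sigma}.
\]
A momentum at $(r,\vartheta)$ is called \emph{bound} if $\eps<1$ and there is a \emph{barrier}, by which we mean a radius $r_1\in(r_+,r)$ with $V(r_1)>\eps$. This property is preserved by the flow. Hence the Vlasov equation is solved by the DF $f$ which equals
\begin{equation}\label{Eq:Ansatz}
F=F_0(\eps)\,G(\cos i),\qquad F_0(\eps)=\alpha\left(1-\frac\eps{\eps_0}\right)_+^{k-3/2},
\end{equation}
on bound momenta and zero otherwise. We assume that $\alpha>0$, $k>3/2$, $0<\eps_0\le1$, and that $G\ge0$ is H\"older continuous on $[-1,1]$ and positive on $(0,1]$. For $a=0$, the choice $\eps_0=1$, $G(c)=|c|^{2s}$ gives the model of~\cite{GS22}, and $G(c)\propto(1+c)^s$ gives the rotating model of~\cite{GR}. The observables are
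\[
J^{\hat\mu}=\int fp^{\hat\mu}\,\dvol,\qquad
T^{\hat\mu\hat\nu}=\int fp^{\hat\mu}p^{\hat\nu}\,\dvol,\qquad
n=\sqrt{-J^{\hat\mu}J_{\hat\mu}},
\]
with $\dvol=d^3p/p^{\hat0}$.

Let $z:=\sqrt{\Delta/(\Sigma+\lambda^2)}$, $\zeta:=\lambda z$ and $S:=\sqrt{r^2-y^2}$. The function $z$ is strictly increasing in $r$, because the numerator of $\partial_rz^2$ is $2[r(r-a^2)+K(r-1)]>0$. The function $\zeta$ increases with $\lambda$ from $0$ to $\sqrt\Delta$. Denoting partial derivatives by subscripts, we have $W_\lambda=\zeta$, $W_r=(r-1)/z+rz$, $zW=\Delta$ and $\Sigma z^2=\Delta-\zeta^2$. These relations give
\begin{equation}\label{Eq:Identities}
\Sigma V_\lambda=h\sigma+\zeta,\qquad
\partial_\lambda\frac V\lambda=-\frac z{\lambda^2},\qquad
z\Sigma^2V_r=S^2-r\left(\zeta^2+2h\sigma\zeta+h^2\right).
\end{equation}

\begin{lemma}\label{Lem:Domain}
For $\eps^2\Sigma>\Delta$ and $\eps>0$ define
\begin{equation}\label{Eq:lmax}
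\lmax(r):=\frac{\Sigma(\eps^2\Sigma-\Delta)}{\eps\Sigma h\sigma+\sqrt{\Delta\Sigma(\eps^2\Sigma-\Delta+h^2\sigma^2)}},\qquad
\lambda_c:=\inf_{r_+<r_1\le r}\lmax(r_1),
\end{equation}
with $\lmax:=\infty$ if $h\sigma\le-\sqrt\Delta$. The bound momenta at $(r,\vartheta)$ are exactly those with
\begin{equation}\label{Eq:Domain}
\sqrt{\Delta/\Sigma}<\eps<1,\qquad 0\le\chi<2\pi,\qquad \lambda_c<\lambda\le\lmax(r).
\end{equation}
All of them satisfy $p^{\hat0}<4$.
\end{lemma}

\begin{proof}
Let $r_1$ be a barrier, and mark values at $r_1$ with the index $1$. From $P\ge W$, $P_1<W_1$ and $P-P_1=\eps(\Sigma-\Sigma_1)$ we obtain
\begin{equation}\label{Eq:Chord}
\eps>c(\lambda):=\frac{W-W_1}{\Sigma-\Sigma_1}.
\end{equation}
The function $c$ is increasing, since $W_\lambda=\lambda z$ increases with $r$. At $\lambda=0$ one has $W=\Sigma z$, so that $c(0)>z=\sqrt{\Delta/\Sigma}$. This proves the lower bound on $\eps$.

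Given this bound, $V<\eps$ holds at $\lambda=0$ for all radii in $(r_+,r]$, and $V$ is convex in $\lambda$. At these radii $V\le\eps$ is therefore equivalent to $\lambda\le\lmax$, where $\lmax$ solves $P=W$. Solving this equation gives~\eqref{Eq:lmax}, and~\eqref{Eq:Domain} follows. If $\lmax(r)=\infty$, then $\lambda_c=\infty$ as well and the range of $\lambda$ is empty.

Finally, $d\sqrt\Delta/dr\ge1$ implies $W-W_1\ge(r-r_1)\sqrt{\Sigma_1+\lambda^2}$. By~\eqref{Eq:Chord}, $\sqrt{\Sigma_1+\lambda^2}<2r$. As $r-r_+\le\sqrt\Delta$, we get $P<W_1+r^2-r_1^2<4r\sqrt\Delta$, and hence $p^{\hat0}<4$.
\end{proof}

By~\eqref{Eq:p}, $\dvol=dp^{\hat0}dp^{\hat2}dp^{\hat3}/|p^{\hat1}|=d\eps\,\lambda\,d\lambda\,d\chi/\sqrt R$. Thus
\begin{equation}\label{Eq:J}
J^{\hat\mu}=\sum_\pm\int_{\sqrt{\Delta/\Sigma}}^{1}d\eps\,F_0(\eps)\int_0^{2\pi}d\chi\int_{\lambda_c}^{\lmax}p^{\hat\mu}\,G(\cos i)\,\frac{\lambda\,d\lambda}{\sqrt R},
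\end{equation}
and $T^{\hat\mu\hat\nu}$ carries a further factor $p^{\hat\nu}$. The only implicit quantity is $\lambda_c$, the infimum of an explicit function of one variable. Since $R$ is quadratic in $\lambda$, the inner integral is elementary when $G(c)=c^{2s}$ with integer $s$. By reflection symmetry $J^{\hat1}=J^{\hat2}=0$, and $T^{\hat0\hat3}$ is the only off-diagonal stress component. The bound $p^{\hat0}<4$ gives
\begin{equation}\label{Eq:Bound}
\tfrac14J^{\hat0}\le n\le J^{\hat0}\le\tfrac{4\pi}3\,15^{3/2}\sup F
\end{equation}
at every point and for every spin.

\section{Boundary of the disk and behavior of the particle density}

The boundary is controlled by the prograde spherical orbits whose polar turning point is $\vartheta$. They satisfy $\sigma=1$, $V_r=0$ and $V=\eps$. By~\eqref{Eq:Identities}, the condition $V_r=0$ fixes $\zeta$, and the energy follows:
\begin{equation}\label{Eq:esph}
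\zeta_\sph=\frac S{\sqrt r}-h>0,\qquad
\eps_\sph(r)=\frac{\Delta+h\zeta_\sph}{\sqrt{\Sigma(\Delta-\zeta_\sph^2)}} .
\end{equation}
We put $\eps_\sph:=\infty$ if $\zeta_\sph^2\ge\Delta$. Otherwise we write $\lambda_\sph$ for the corresponding value of $\lambda$. We also introduce
\[
\Phi(r):=\Sigma+hS-2r^{3/2},\qquad \ell(r):=\lmax(r)\big|_{\eps=\eps_0,\ \sigma=1}.
\]

\begin{theorem}\label{Thm:Boundary}
Fix $0\le a\le1$ and $\vartheta$.

(a) There is a radius $\rmb\ge r_+$ such that $\Phi<0$ on $(r_+,\rmb)$ and $\Phi>0$ on $(\rmb,\infty)$. Bound momenta exist at $(r,\vartheta)$ if and only if $r>\rmb$, that is, if and only if
\begin{equation}\label{Eq:Region}
r^2+a^2\cos^2\vartheta+a\sin\vartheta\sqrt{r^2-a^2\cos^2\vartheta}>2r^{3/2}.
\end{equation}
One has $\rmb=r_+$ exactly when $a=1$ and $\sin^2\vartheta\ge2/3$.

(b) If $\eps_0\le\inf\eps_\sph$, then $n=0$ for all $r$. Otherwise, let
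\[
\rin:=\inf\{r:\eps_\sph(r)<\eps_0\},\qquad \lin:=\lim_{r\downarrow\rin}\ell(r).
\]
Then $n>0$ if and only if $\rin<r<\rout$. For $\eps_0=1$ one has $\rin=\rmb$ and $\rout=\infty$. For $\eps_0<1$, the radius $\rout$ is the larger root of
\begin{equation}\label{Eq:rout}
r^2-2\left(\frac1{1-\eps_0^2}-\rin\right)r+\frac{y^2}{\rin^2}\left(y^2+\frac{h^2+2\eps_0h\lin+\lin^2}{1-\eps_0^2}\right)=0 .
\end{equation}
\end{theorem}

The spherical orbits, their marginally bound radius and the critical value $2/3$ are well known~\cite{Teo,Will,Hod}, and the separatrix prescription for the boundary is the one used numerically in~\cite{FRW}. The theorem proves that these orbits bound the gas and that there is a single occupied interval. For $a=0$ it gives $\rmb=4$ and $\rout=2\rin/(\rin-4)$, in agreement with~\cite{GS22,GR}.

\begin{proof}
\emph{Step 1: reduction to $\sigma=1$.} We claim that bound momenta with $\eps<\eps_0$ exist at $r$ if and only if $\ell(r)$ is defined and $\ell(r_1)<\ell(r)$ for some $r_1<r$. Moreover, every barrier $r_1$ of such a momentum satisfies this inequality.

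If the inequality holds, take $\sigma=1$ and $\ell(r_1)<\lambda<\ell(r)$. Then $V(r)<\eps_0<V(r_1)$, and every $\eps\in(V(r),\eps_0)$ gives a bound momentum. The neighboring momenta are also bound and have $\cos i>0$, so $n>0$.

Conversely, let $(\eps,\lambda,\sigma)$ be bound, with $\eps<\eps_0$ and barrier $r_1$. By Lemma~\ref{Lem:Domain}, $\ell:=\ell(r)$ is defined, and $V(r;\ell,1)=\eps_0$. We must show that $V(r_1;\ell,1)>\eps_0$. If $\lambda\ge\ell$, then~\eqref{Eq:Chord} gives $c(\ell)\le c(\lambda)<\eps_0$, which is this inequality. If $\lambda<\ell$, consider $[V(r_1)-V(r)]/\lambda$, which is positive. It does not decrease when $\sigma$ is raised to $1$, because $\Sigma_1<\Sigma$. By~\eqref{Eq:Identities} its $\lambda$-derivative is $(z-z_1)/\lambda^2>0$. It is therefore positive at $(\ell,1)$, as required.

\emph{Step 2: the sign of $\Phi$.} For $r>1$ one has
\[
\Phi'''=\frac{3hy^2r}{S^5}+\frac3{4r^{3/2}}>0 .
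\]
At $r=1$, where $S\ge h$, one has $\Phi=-S(S-h)\le0$ and $\Phi'=h/S-1\le0$. Since $\Phi'$ is strictly convex and $\Phi\to\infty$, there is an $\rmb\ge1$ with $\Phi<0$ on $(1,\rmb)$ and $\Phi>0$ beyond it. If $a<1$, then $S>h$, and the Cauchy--Schwarz inequality at $r=r_+$ gives
\[
\Sigma+hS<\sqrt{(\Sigma+h^2)(\Sigma+S^2)}=2r^{3/2}.
\]
Hence $\rmb>r_+$. If $a=1$, then $\Phi(1)=\Phi'(1)=0$ and $\Phi''(1)=\frac12-\cot^2\vartheta$. In this case $\rmb=1$ exactly when $\sin^2\vartheta\ge2/3$.

Substitution of~\eqref{Eq:esph} yields the identity
\[
r\left[\Sigma(\Delta-\zeta_\sph^2)-(\Delta+h\zeta_\sph)^2\right]=\Phi\cdot\left(\Sigma+2r^{3/2}-hS\right).
\]
The last factor is positive, so $\eps_\sph<1$ if and only if $r>\rmb$.

\emph{Step 3: the shape of $\eps_\sph$.} Where $V_r=0$, Eq.~\eqref{Eq:Identities} gives $V_{r\lambda}=-2rV_\lambda/(\Sigma+\lambda^2)$ and $V_{r\sigma}=-2rh\lambda/\Sigma^2$. Differentiating the two equations $V=\eps$ and $V_r=0$ and eliminating $d\lambda$, we find that their solutions obey
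\begin{equation}\label{Eq:Variation}
d\eps=\frac{\Sigma+\lambda^2}{2r}\,V_{rr}\,dr-\frac{h\lambda^3}{\Sigma^2}\,d\sigma .
\end{equation}
Suppose that $\eps_\sph'=0$ at some $r>\rmb$. Then $V_{rr}=0$ and $\lambda_\sph'=0$ there, so $\eps_\sph''$ has the sign of $V_{rrr}$. Furthermore, $R=\Sigma(P+W)(\eps-V)$ has a triple root at $r$. For $\sigma=1$, the function $R$ is a quartic with leading terms $(\eps^2-1)r^4+2r^3$, and
\begin{equation}\label{Eq:R0}
R(0)=-y^2\left[(1-\eps^2)y^2+h^2+2\eps h\lambda+\lambda^2\right]\le0\le R(r_+).
\end{equation}
Its fourth root thus lies in $[0,r_+]$. It follows that $R'''(r)<0$ and $V_{rrr}>0$. Every critical point of $\eps_\sph$ on $(\rmb,\infty)$ is therefore a strict minimum, and there is at most one. In particular, $\{\eps_\sph<\eps_0\}$ is empty or an interval $(\rin,r_2)$.

\emph{Step 4: the occupied interval.} We have $\ell'=-V_r/V_\lambda$ at $\lambda=\ell$, $\sigma=1$, where $V_\lambda>0$. By~\eqref{Eq:Identities}, $\ell'$ has the sign of $\zeta-\zeta_\sph$, which is the sign of $\eps_0-\eps_\sph$. Hence $\ell$ is strictly increasing on $(\rin,r_2)$ and strictly decreasing elsewhere. If this interval is empty, Step~1 gives $n=0$. If $\eps_0=1$, it equals $(\rmb,\infty)$, and Step~1 gives (a) and the corresponding part of (b).

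If $\eps_0<1$, then $\ell$ falls to zero at the finite radius where $\Delta=\eps_0^2\Sigma$. By Step~1 the occupied set is $(\rin,\rout)$, where $\rout>r_2$ solves $\ell(\rout)=\lin$. For the values $(\eps_0,\lin,1)$, the quartic $R$ has a double root at $\rin$. This is also true if $\rin=r_+$, since then $a=1$, $P(1)=0$ and $\Delta=(r-1)^2$. The quotient $R/(r-\rin)^2$ is a concave quadratic which is positive on $(\rin,\rout)$ and vanishes at $\rout$. Vieta's formulae and~\eqref{Eq:R0} now give~\eqref{Eq:rout}.
\end{proof}

Next, we determine how the density rises from the inner boundary.

\begin{theorem}\label{Thm:Edge}
Let $a>0$, and suppose that the occupied interval is nonempty with $\rin>r_+$. Let $p_*$ be the momentum with $(\eps,\lambda,\sigma)=(\eps_0,\lin,1)$ at $\rin$, and let $i_*$ be its inclination. As $r\downarrow\rin$,
\[
n=(C+o(1))(r-\rin)^{k+1},\qquad T^{\hat\mu\hat\nu}=n\left(p_*^{\hat\mu}p_*^{\hat\nu}+o(1)\right),
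\]
where, with all quantities evaluated at $r=\rin$ and $\lambda=\lin$,
\begin{equation}\label{Eq:C}
C=\frac{4\sqrt\pi\,\alpha\,G(\cos i_*)}{\eps_0^{k-3/2}}\,\frac{\Gamma(k-1/2)}{\Gamma(k+2)}\,
\frac{r\,\Sigma^{3/2}\,|\eps_\sph'|^{k+1/2}}{S\sqrt{h\lambda(\Sigma+\lambda^2)W}}>0 .
\end{equation}
\end{theorem}

\begin{proof}
We first show that the occupied momenta converge to $p_*$. They are bounded by Lemma~\ref{Lem:Domain}. Their barriers tend to $\rin$, by Step~1 and the strict decrease of $\ell$ on $(r_+,\rin)$. Since $V(r)\le\eps<V(r_1)$, any limit point satisfies $V=\eps\le\eps_0$ and $V_r\le0$ at $\rin$. By~\eqref{Eq:Identities}, $V_r\le0$ forces $\lambda\ge\lin$, with equality only if $\sigma=1$. It also gives $W_r\le2r\eps\le2r\eps_0$. Now $W_r$ is strictly increasing in $\lambda$ and equals $2r\eps_0$ at $\lin$, so $\lambda\le\lin$. Hence $\lambda=\lin$, $\sigma=1$ and $\eps=\eps_0$. This proves the statement on $T^{\hat\mu\hat\nu}$ and shows that $n\sim\int f\,\dvol$.

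By Step~3, $\rin$ is not a critical point of $\eps_\sph$, so $\gamma:=-\eps_\sph'(\rin)>0$. By~\eqref{Eq:Variation}, $V_{rr}=-2r\gamma/(\Sigma+\lambda^2)<0$. For $(\eps,\sigma)$ near $(\eps_0,1)$, the function $\lmax$ therefore has a unique, nondegenerate minimum $r_c$ near $\rin$. Writing $\eps=\eps_0-u$, $\chi=\pi/2+\psi$ and $b:=h\lambda^3/\Sigma^2$, Eq.~\eqref{Eq:Variation} gives
\[
r_c-\rin=\frac{1+o(1)}\gamma\left(u+\frac{b\psi^2}2\right).
\]
By the first paragraph, the occupied momenta are those with $u>0$, $r_c<r$ and $\lambda_c=\lmax(r_c)<\lambda\le\lmax(r)$. On this range $R_\lambda\sim-2W\Sigma V_\lambda$, and at $\lambda=\lambda_c$ one has $R\sim W\Sigma|V_{rr}|(r-r_c)^2$. Using $V_\lambda=S/(\sqrt r\,\Sigma)$ at $p_*$, we obtain, uniformly,
\[
\int_{\lambda_c}^{\lmax}\frac{d\lambda}{\sqrt R}\sim\frac{2\sqrt{R|_{\lambda_c}}}{|R_\lambda|}
\sim\frac rS\sqrt{\frac{2\gamma\Sigma}{(\Sigma+\lambda^2)W}}\;(r-r_c).
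\]
With $\delta:=r-\rin$, the remaining integral is
\[
\int_0^\infty du\int_{\mathbb R}d\psi\;u^{k-3/2}\left(\delta-\frac{u+b\psi^2/2}\gamma\right)_+
=\sqrt{\frac{2\pi}b}\,\frac{\Gamma(k-1/2)}{\Gamma(k+2)}\,\gamma^k\delta^{k+1}.
\]
Multiplying these two expressions by $2\lambda\,\alpha\,\eps_0^{3/2-k}G(\cos i_*)$ gives~\eqref{Eq:C}.
\end{proof}

For $a=0$ the potential does not depend on $\sigma$. The range of $\chi$ then does not shrink, and the same steps give the exponent $k+1/2$. Any nonzero spin thus changes the exponent and turns the inner rim into cold, corotating matter, even if $G$ is even.

It remains to describe the gas near the horizon of a rapidly rotating black hole. Set $x:=r-1$, so that $\Delta=x^2-\kappa^2$, and let $\Sigma_0:=1+\cos^2\vartheta$. For $\eps>0$ and $q\in\mathbb R$ define
\[
Q:=q^2+\cos^2\vartheta\left(1-\eps^2+\frac{4\eps^2}{\sin^2\vartheta}\right),\qquad
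D:=\sqrt{(3\eps^2-1-Q)_+},
\]
and, for $\eps<\eps_0$, $\bar F:=F_0(\eps)\,G\big(2\eps/\sqrt{4\eps^2+Q}\big)$.

\begin{theorem}\label{Thm:Throat}
There are $\beta>0$ and $x_0>0$ such that, uniformly in $\vartheta$ and in $0\le\kappa<x\le x_0$,
\begin{equation}\label{Eq:Throat}
J^{\hat0}=\frac2{\sqrt{\Sigma_0}\,\sin\vartheta}\int_0^{\eps_0}d\eps\int_{\mathbb R}dq\;\bar F\,\frac{(Dx-2\eps\kappa)_+}{\sqrt{x^2-\kappa^2}}+O(x^\beta).
\end{equation}
\end{theorem}

\begin{proof}
Let $q_j:=\sqrt\Sigma\,p^{\hat\jmath}$, so that $J^{\hat0}=\Sigma^{-3/2}\int f\,d^3q$. For $x\le1$, Lemma~\ref{Lem:Domain} confines the bound momenta to the ball $|(q_1,q_2,q_3)|\le9$. All estimates below are uniform on this ball. Put $B:=\sqrt{\Sigma+q_2^2+q_3^2}$. Then $P=\sqrt\Delta\sqrt{B^2+q_1^2}=O(x)$ and $\eps=(P+hq_3)/\Sigma$. Since $1-a=O(x^2)$,
\[
\eps=\bar\eps+O(x),\quad B=\bar B+O(x),\qquad
\bar\eps:=\frac{q_3\sin\vartheta}{\Sigma_0},\quad \bar B:=\sqrt{\Sigma_0+q_2^2+q_3^2}.
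\]
A barrier exists if and only if $P<\sup_{r_1}[\eps(r^2-r_1^2)+W(r_1)]$. We divide by $\sqrt\Delta$ and use $r-r_1\le\sqrt\Delta$. The condition becomes
\[
\sqrt{\bar B^2+q_1^2}<H+O(x),\qquad
H:=\sup_{\kappa<x_1<x}\frac{2\bar\eps(x-x_1)+\bar B\sqrt{x_1^2-\kappa^2}}{\sqrt{x^2-\kappa^2}} .
\]
The numerator is concave in $x_1$. Set $\bar D:=\sqrt{4\bar\eps^2-\bar B^2}$ if $2\bar\eps>\bar B$, and $\bar D:=0$ otherwise. If $\bar D>0$ and $2\bar\eps\kappa/\bar D<x$, the supremum is reached at $x_1=2\bar\eps\kappa/\bar D$, and $H=(2\bar\eps x-\bar D\kappa)/\sqrt\Delta$. In all other cases it is approached as $x_1\to x$, and $H=\bar B$. Consequently $H^2=\bar B^2+w^2$, where
\[
w:=\frac{(\bar Dx-2\bar\eps\kappa)_+}{\sqrt\Delta}\quad\hbox{if }\bar D>0,\qquad w:=0\quad\hbox{otherwise}.
\]
The barrier condition therefore agrees with $|q_1|<w$, except on a set where $|q_1^2-w^2|=O(x)$. This set has volume $O(\sqrt x)$.

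Where $w>0$ we have $\bar\eps>1/2$. Evaluating $Q$ at $(\bar\eps,q_2)$, Eq.~\eqref{Eq:L} gives $L_z=2\bar\eps+O(x)$ and $L^2=4\bar\eps^2+Q+O(x)$. Also $\bar B^2=1+\bar\eps^2+Q$, so $\bar D=D$. By H\"older continuity, $F$ may be replaced by $\bar F$ (extended by zero to $\bar\eps\ge\eps_0$) with an error $O(x^\beta)$, for some $0<\beta\le1/2$. The set $\{|q_1|<w,\ \bar\eps<1\}$ lies inside the ball, because $\bar B<2$ and $w\le D<2$ on it. Integrating over $q_1$ and substituting $dq_3=\Sigma_0\,d\bar\eps/\sin\vartheta$ gives~\eqref{Eq:Throat}.
\end{proof}

The proof applies equally when a Lipschitz function of the momentum is inserted, and so covers all components of $J$ and $T$. Note that
\begin{equation}\label{Eq:eta}
3\eps^2-1-Q=\Sigma_0(\eta\eps^2-1)-q^2,\qquad \eta:=\frac4{\Sigma_0}-\frac{\Sigma_0}{\sin^2\vartheta},
\end{equation}
where $\eta$ increases with $\sin\vartheta$, equals $1$ at $\sin^2\vartheta=2/3$ and equals $3$ at the equator. For $a=1$ the density thus has a finite limit at the horizon, which is positive precisely in the belt $\eta\,\eps_0^2>1$. For $\eps_0=1$, the limiting momentum domain is the near-horizon part of the Kerr--Fermi sea of~\cite{HSS}. Theorem~\ref{Thm:Throat} shows that the remaining bound orbits are negligible there, and it describes how this plateau is cut off at $x\sim\kappa$.

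\section{Total particle number}

The total particle number is the flux of $J$ through a surface of constant $t$. In terms of the tetrad components,
\begin{equation}\label{Eq:N}
\mathcal N=2\pi\int_{r_+}^\infty dr\int_0^\pi d\vartheta\,\sin\vartheta\,\sqrt\Sigma\left(\frac{r^2+a^2}{\sqrt\Delta}\,J^{\hat0}+hJ^{\hat3}\right).
\end{equation}
Since $|J^{\hat3}|\le J^{\hat0}$ and $2h\sqrt\Delta\le r^2+a^2$, the second term is at most half of the first in absolute value.

\begin{theorem}\label{Thm:Number}
(a) Let $a<1$. If $\eps_0<1$, then $\mathcal N$ is finite. If $\eps_0=1$, then $\mathcal N$ is finite if and only if $k>3$, whatever the function $G$.

(b) Fix $F$ with $\eps_0<1$ or $k>3$. As $a\uparrow1$,
\begin{equation}\label{Eq:Log}
\mathcal N=\mathcal C\,\log\frac1{\sqrt{1-a^2}}+O(1),\qquad
\mathcal C=8\pi\int_0^\pi d\vartheta\int_0^{\eps_0}d\eps\int_{\mathbb R}dq\;\bar F\,D .
\end{equation}
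The coefficient $\mathcal C$ is positive if and only if $\eps_0>1/\sqrt3$. In that case $\mathcal N=\infty$ for $a=1$.
\end{theorem}

\begin{proof}
(a) For $a<1$ the function $\Delta^{-1/2}$ is integrable at $r_+$. By~\eqref{Eq:Bound}, only large radii matter. If $\eps_0<1$, then~\eqref{Eq:Domain} and $\Delta/\Sigma\ge1-2/r$ confine the gas to $r<2/(1-\eps_0^2)$.

Let $\eps_0=1$. Uniformly in $a$ and $\vartheta$,
\[
\eps=\sqrt{\Delta/\Sigma}\;p^{\hat0}+hp^{\hat3}/\sqrt\Sigma,\qquad \Delta/\Sigma=1-2/r+O(r^{-2}).
\]
Together with $\eps<1$ and $p^{\hat0}<4$, this shows that $1-\eps$ and the squared spatial momentum are $O(1/r)$. Hence $J^{\hat0}=O(r^{-k})$ uniformly. Now write $p^{\hat\jmath}=v_j/\sqrt r$ and let $r\to\infty$ at fixed $v$ with $(v_2,v_3)\ne0$. Then $r(1-\eps)\to1-|v|^2/2$, $\lambda\to\infty$ and $\cos i\to\sin\vartheta\sin\chi$. Moreover, $V(3)\ge(\sqrt3-1)\lambda/10$, so $r_1=3$ is eventually a barrier. Dominated convergence yields
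\[
\lim_{r\to\infty}r^kJ^{\hat0}=\alpha\sqrt{2\pi}\;\frac{\Gamma(k-1/2)}{\Gamma(k+1)}\int_0^{2\pi}G(\sin\vartheta\sin\chi)\,d\chi>0 .
\]
Thus~\eqref{Eq:N} converges if and only if $\int^\infty r^{2-k}dr$ does.

(b) By the uniform bounds just obtained, the region $x>x_0$ contributes $O(1)$. For $x\le x_0$ we insert~\eqref{Eq:Throat} into~\eqref{Eq:N}. All error terms, including the one with $J^{\hat3}$, are bounded by a multiple of $\int_\kappa^{x_0}x^\beta(x^2-\kappa^2)^{-1/2}dx=O(1)$. Therefore
\[
\mathcal N=8\pi\int d\vartheta\,d\eps\,dq\;\bar F\,I+O(1),\qquad
I:=\int_\kappa^{x_0}\frac{(Dx-2\eps\kappa)_+}{x^2-\kappa^2}\,dx .
\]
Since $D\le2\eps\le2$, the integrand of $I$ is at most $D/(x+\kappa)$. For $x\ge2\kappa$ it is at least $D/x-2\kappa/x^2$. Hence $I=D\log(1/\kappa)+O(1)$ uniformly. Both $I$ and $D$ vanish outside a bounded set of $(\vartheta,\eps,q)$, which proves~\eqref{Eq:Log}. By~\eqref{Eq:eta}, $\mathcal C>0$ exactly when $3\eps_0^2>1$. For $\kappa=0$, Eq.~\eqref{Eq:Throat} shows that the radial integrand of~\eqref{Eq:N} is $(\mathcal C+o(1))/x$, so the integral diverges.
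\end{proof}

For $G=1$ the $q$-integral is elementary, and
\[
\mathcal C=4\pi^2\int_0^\pi d\vartheta\,\Sigma_0\int_0^{\eps_0}F_0(\eps)\,(\eta\eps^2-1)_+\,d\eps .
\]
The total energy $\mathcal E$ and angular momentum $\mathcal J$ are obtained by inserting the weights $\eps$ and $L_z$. We have $L_z=2\eps+O(x)$ on the limiting domain and $L_z=O(\sqrt r)$ at large $r$. If $\eps_0<1$ or $k>7/2$, the same proof shows that $\mathcal E$ obeys~\eqref{Eq:Log} with an additional factor $\eps$ in $\mathcal C$, and that $\mathcal J=2\mathcal E+O(1)$.

Part (a) also sharpens the Schwarzschild results. It replaces the sufficient condition $2k>s+7$ used in~\cite{GR} by $k>3$. It further shows that $\mathcal N$ diverges logarithmically for the value $k=3$ plotted in~\cite{GS22}. Those particular profiles therefore cannot be normalized by $\mathcal N$, although their shape is unaffected.

\section{Conclusions}

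We extended the polytropic, inclination-dependent kinetic disks to Kerr black holes of arbitrary spin and determined their boundaries, their inner density law and the condition for a finite particle number. Rotation has two qualitative effects. Any nonzero spin raises the exponent at the inner edge from $k+1/2$ to $k+1$. Near extremality, and for $\eps_0>1/\sqrt3$, the gas fills an equatorial belt of the near-horizon throat with bounded density, and its particle number grows in proportion to the length $\log(1/\kappa)$ of the throat.

All results concern a test gas. At fixed amplitude $\alpha$ this approximation must fail for sufficiently small $\kappa$, and it would be interesting to find out how self-gravity modifies the logarithmic law.

\begin{thebibliography}{99}

\bibitem{RS17} P.~Rioseco and O.~Sarbach, \emph{Accretion of a relativistic, collisionless kinetic gas into a Schwarzschild black hole}, Class. Quantum Grav. \textbf{34}, 095007 (2017).

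\bibitem{MMS} P.~Mach, M.~Momennia and O.~Sarbach, \emph{Accretion of a Vlasov gas by a Kerr black hole}, arXiv:2508.04783.

\bibitem{GS22b} C.~Gabarrete and O.~Sarbach, \emph{Axisymmetric, stationary collisionless gas configurations surrounding black holes}, arXiv:2209.05327.

\bibitem{GS22} C.~Gabarrete and O.~Sarbach, \emph{Kinetic gas disks surrounding Schwarzschild black holes}, arXiv:2202.00209.

\bibitem{GR} C.~Gabarrete and R.~Raudales, \emph{Rotating kinetic gas disk morphology surrounding a Schwarzschild black hole}, arXiv:2508.14863.

\bibitem{GMR} C.~Gabarrete, D.~Montoya and R.~Raudales, \emph{Entropy covector field and macroscopic observables for rotating and non-rotating relativistic kinetic gases around a Schwarzschild black hole}, arXiv:2604.10348.

\bibitem{RS23} P.~Rioseco and O.~Sarbach, \emph{Phase space mixing of a Vlasov gas in the exterior of a Kerr black hole}, arXiv:2302.12849.

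\bibitem{Jabiri} F.-E.~Jabiri, \emph{Stationary axisymmetric Einstein--Vlasov bifurcations of the Kerr spacetime}, arXiv:2202.10245.

\bibitem{DGKM} P.~Doruchowski, T.~Grewenda, D.~Kofro\v{n} and P.~Mach, \emph{General-relativistic Vlasov disks in external magnetic fields around Kerr black holes}, arXiv:2611.33053.

\bibitem{FRW} F.~Ferrer, A.~Medeiros da Rosa and C.~M.~Will, \emph{Dark matter spikes in the vicinity of Kerr black holes}, arXiv:1707.06302.

\bibitem{HSS} T.~Hartman, W.~Song and A.~Strominger, \emph{The Kerr--Fermi sea}, arXiv:0912.4265.

\bibitem{Carter} B.~Carter, \emph{Global structure of the Kerr family of gravitational fields}, Phys. Rev. \textbf{174}, 1559 (1968).

\bibitem{Teo} E.~Teo, \emph{Spherical orbits around a Kerr black hole}, arXiv:2007.04022.

\bibitem{Will} C.~M.~Will, \emph{Capture of non-relativistic particles in eccentric orbits by a Kerr black hole}, Class. Quantum Grav. \textbf{29}, 217001 (2012).

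\bibitem{Hod} S.~Hod, \emph{Marginally bound (critical) geodesics of rapidly rotating black holes}, arXiv:1707.05680.

\end{thebibliography}

\end{document}
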